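# Invariant distributions for homogeneous flows by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flaminio, Forni and Rodriguez Hertz proved that a homogeneous flow on a finite-volume homogeneous space has infinitely many independent invariant distributions, unless it is smoothly conjugate to a linear flow on a torus. They also proved the analogue for affine maps. We give one short proof of both theorems. It uses no structure theory of homogeneous spaces and no classification of unitary representations. It also lowers the bound on the Sobolev order to 1/2 in every dimension.

## 1. Introduction

Let $G$ be a connected Lie group and $D$ a closed subgroup such that $M=G/D$ has a $G$-invariant probability measure $\mu$. Put $d=\dim M$. We do not assume that $D$ is discrete or that $M$ is compact. Let $T=(T_t)$ be one of the following:

- a *homogeneous flow* ($t\in\mathbb R$), that is, the action of a one-parameter subgroup of $G$;
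- the iterates ($t\in\mathbb Z$) of an *affine map* $xD\mapsto g_0\alpha(x)D$, where $g_0\in G$, $\alpha\in\operatorname{Aut}G$ and $\alpha(D)=D$.

A distribution $\Lambda$ on $M$ is *invariant* if $\Lambda(f\circ T_t)=\Lambda(f)$ for all $t$ and all $f\in C_c^\infty(M)$. Its Sobolev (or Hölder) *order* is the infimum of the exponents $\sigma$ for which it is continuous in the $W^\sigma$ (or $C^\sigma$) norm.

### Known results

Invariant distributions were constructed by Katok for skew shifts [K], and by Flaminio and Forni for horocycle flows [FF1] and nilflows [FF2]. The general result is the following. It implies the Greenfield–Wallach and Katok conjectures for these systems.

**Theorem** (Flaminio–Forni–Rodriguez Hertz [FFRH, Theorems 1.1 and 1.2]). *Either $T$ is smoothly conjugate to a linear flow, respectively an ergodic translation, on a torus, or it has infinitely many independent invariant distributions. These have Hölder order at most $1/2$, and Sobolev order at most $d-1$ for flows and at most $d$ for maps.*

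The proof in [FFRH] is the only one I know. It reduces to the semisimple and solvable cases through the Levi decomposition and theorems of Dani and Starkov. It then uses Borel density, the Mostow–Auslander theory of solvmanifolds, a construction of minimal sets, and the Kleinbock–Margulis theorem on bounded orbits. It also uses [FF1] and [FF2], which rest on Bargmann's classification and Kirillov theory. Affine maps require a further long reduction.

### What is new

Dividing $G$ by the kernel of its action, we assume that the action is faithful. Let $\mathfrak g$ be the Lie algebra of vector fields on $M$ that it generates, and fix a basis $V_1,\dots,V_r$. Let $\|f\|_k$ be the sum of the $L^2(\mu)$ norms of all $V_{i_1}\cdots V_{i_j}f$ with $0\le j\le k$. Let $\mathcal I$ be the space of invariant distributions satisfying

$$
|\Lambda(f)|\le C_\Lambda\,\|f\|_0^{1/2}\,\|f\|_1^{1/2}\qquad (f\in C_c^\infty(M)).\tag{1}
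$$

**Theorem 1.** *Either $\dim\mathcal I=\infty$, or $T$ is smoothly conjugate to a minimal linear flow or translation on a torus. Every element of $\mathcal I$ has Sobolev order and Hölder order at most $1/2$.*

This contains both theorems of [FFRH] and improves their Sobolev bounds. For flows, note that $1/2<d-1$ when $d\ge2$. When $d\le1$, the space $M$ is a point or a circle on which $G$ acts by rotations, so every homogeneous flow is linear. We do not reprove the separate results of [FFRH] on minimal sets.

The main novelty is the proof. If $T$ acts boundedly on $\mathfrak g$, it is isometric and the theorem is easy. Otherwise the Jordan form supplies two fields $Z_\pm\in\mathfrak g_{\mathbb C}$, and our distributions are

$$
\int (Ph)\circ T_t\,dt,\qquad P=Z_-^{3r}Z_+^{3r^2},\quad h\in C_c^\infty(M).
$$

Integration by parts shows that they converge. Oscillating functions $h$ show that they span an infinite-dimensional space. This one construction covers hyperbolic and parabolic behaviour, compact or not, and settles all affine maps. For flows it requires that $Z_\pm$ not be tangent to the orbits. The tangent case reduces to an explicit formula for $\mathfrak{sl}_2$.

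Besides textbook facts, the proof uses two classical results.

**(MS)** The isometry group of a connected Riemannian manifold is a Lie group acting smoothly and properly [MS], [KN].

**(S)** In a unitary representation of a connected Lie group, a symmetric central element of the enveloping algebra is essentially self-adjoint on the smooth vectors [S], [NS].

**Credits.** Summing a function along the dynamics is a familiar source of invariant distributions; see [K] for tori and [G] for Anosov flows. In the hyperbolic case our distributions are infinitesimal relatives of the periodic cycle functionals of [KK]. Decay of correlations from an identity such as (5) below is the commutator method; see [RT]. The series in Section 4 is the known formula for a horocycle-invariant distribution [FF1], with the Casimir eigenvalue replaced by the Casimir operator. We also use, and reprove, small classical arguments of Carlson, Gottschalk and Morozov.

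## 2. Preliminaries

The fields in $\mathfrak g$ are real-analytic, are divergence-free, and span every tangent space. Since $T$ normalizes the action of $G$, it preserves $\mu$. Put

$$
U_tf=f\circ T_t,\qquad A_tV=U_tVU_{-t}=(T_{-t})_*V .
$$

Then $U_t$ is unitary for $\langle f,u\rangle=\int f\bar u\,d\mu$, and $(A_t)$ is a group of automorphisms of $\mathfrak g$. For a flow we write $X\in\mathfrak g$ for the generator, so that $A_t=e^{t\operatorname{ad}X}$. For a map, $\int dt$ means the sum over $\mathbb Z$.

Let $F$ be the space of invariant $L^2$ functions. It embeds in $\mathcal I$. We will use the following observation.

**(F)** *If $\dim F<\infty$, every continuous invariant function on an invariant open set is locally constant.*

Indeed, such a function takes at most $\dim F$ values, because the preimages of disjoint neighbourhoods of its values are disjoint invariant sets of positive measure.

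**Lemma 2** (Carlson's inequality). *Let $(u_t)$ be a continuous family in $L^2(M)$, indexed by $\mathbb R$ or $\mathbb Z$. Suppose that for all $f\in C_c^\infty(M)$*

$$
\int|\langle f,u_t\rangle|^2dt\le C\|f\|_0^2,\qquad \int t^2|\langle f,u_t\rangle|^2dt\le C\|f\|_1^2 .\tag{2}
$$

*Then $\Lambda(f)=\int\langle f,u_t\rangle\,dt$ converges absolutely and satisfies (1).*

*Proof.* Split the integral at $|t|=R\ge1$. By Cauchy–Schwarz,
$$\int|\langle f,u_t\rangle|\,dt\le C'\big(R^{1/2}\|f\|_0+R^{-1/2}\|f\|_1\big).$$
Take $R=\|f\|_1/\|f\|_0$. ∎

**Lemma 3.** *If $(A_t)$ is bounded and $\dim F<\infty$, then $T$ is smoothly conjugate to a minimal linear flow or translation on a torus.*

*Proof.* Choose an $A_t$-invariant inner product on $\mathfrak g$, and give each $T_xM$ the quotient inner product under $V\mapsto V(x)$. This is a $T$-invariant Riemannian metric. The distance to an orbit is a continuous invariant function, so it vanishes by (F). Thus every orbit is dense.

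Let $K$ be the closure of $\{T_t\}$ in the isometry group. By (MS), $K$ is an abelian Lie group with closed orbits, so it is transitive. A faithful transitive action of an abelian group is free. Hence $M$ is diffeomorphic to $K$, and $T$ acts by translations. The group $K$ is connected and has the finite Haar measure $\mu$, so it is a torus. ∎

## 3. The main construction

Call a nonzero $Z\in\mathfrak g_{\mathbb C}$ a *forward shear vector* if, for some $Y\in\mathfrak g_{\mathbb C}$, the family

$$W_t=A_t(tZ-Y)$$

is bounded in $\mathfrak g_{\mathbb C}$ for $t\ge0$. Define *backward* shear vectors in the same way, with $t\le0$.

**Lemma 4.** *Every shear vector $Z$ satisfies $(\operatorname{ad}Z)^r=0$ on $\mathfrak g_{\mathbb C}$. If $(A_t)$ is unbounded, there are both forward and backward shear vectors.*

*Proof.* The operators $\operatorname{ad}(Z-Y/t)$ and $\operatorname{ad}(W_t/t)$ are conjugate. Letting $|t|\to\infty$ in their common characteristic polynomial shows that $\operatorname{ad}Z$ is nilpotent.

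By reversing time, it suffices to find a forward shear vector. Write $A_t=e^{tL}$ on $\mathfrak g_{\mathbb C}$; for a map, $L$ is any complex logarithm of $A_1$.

- If $L$ has an eigenvalue with negative real part, take an eigenvector $Z$ and $Y=0$.
- If $L$ has a nontrivial Jordan block with eigenvalue $\lambda\in i\mathbb R$, take $Z\neq 0$ and $Y$ with $LZ=\lambda Z$ and $LY=\lambda Y+Z$. Then $W_t=-e^{\lambda t}Y$.

Suppose neither case occurs. Then $A_{-t}$ is bounded for $t\ge0$. Since $(A_t)$ is unbounded, $L$ has an eigenvalue with positive real part. The real or imaginary part of an eigenvector gives $0\ne E_1\in\mathfrak g$ with $A_{-t}E_1\to0$ as $t\to+\infty$.

By Poincaré recurrence there is a forward recurrent point $x$ with $E_1(x)\ne0$. Choose $E_2,\dots,E_d\in\mathfrak g$ completing it to a basis of $T_xM$. Viewing $\mu$ as a density, we have

$$
0<\mu_x(E_1,\dots,E_d)=\mu_{T_tx}(A_{-t}E_1,\dots,A_{-t}E_d).
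$$

The right side tends to $0$ along times $t\to+\infty$ with $T_tx\to x$, a contradiction. ∎

Let $\mathcal U_m$ be the span of the products of at most $m$ elements of $\mathfrak g_{\mathbb C}$, viewed as differential operators. Fix a forward shear vector $Z$, with its $Y$ and $W_t$. Right multiplication by $Z$ is left multiplication minus $\operatorname{ad}Z$. The binomial theorem therefore gives

$$
VZ^n=\sum_{j<r}\binom nj Z^{n-j}\,(-\operatorname{ad}Z)^j(V)\ \in\ Z^{n-r+1}\,\mathcal U_r\qquad(V\in\mathfrak g_{\mathbb C},\ n\ge r-1).\tag{3}
$$

For $m\ge kr$ put $\mathcal U_m^k=Z^{kr}\mathcal U_{m-kr}$. These subspaces of $\mathcal U_m$ decrease as $k$ grows. The index $k$ counts how many times we can integrate by parts.

**Lemma 5.** *Let $f,h\in C_c^\infty(M)$.*

*(a) If $P\in\mathcal U_m^k$ and $t\ge0$, then*
$$t^k|\langle f,U_tPh\rangle|\le C_P\sum_{j=0}^k\|f\|_j\|h\|_{m-j}.$$

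*(b) If $P\in\mathcal U_m^2$, then $\int|\langle f,U_tPh\rangle|^2dt\le C_{P,h}\|f\|_0^2$.*

*(c) If $P\in\mathcal U_m^3$, then $\int_{t\ge0}t^2|\langle f,U_tPh\rangle|^2dt\le C_{P,h}\|f\|_1^2$.*

*The same holds for a backward shear vector, with time reversed.*

*Proof.* Let $P=Z^{kr}R$ with $k\ge1$ and $R\in\mathcal U_{m-kr}$. Put $Q=Z^{kr-1}R$. By (3),

$$
P=ZQ,\qquad Q\in\mathcal U_{m-1}^{k-1},\qquad YQ\in\mathcal U_m^{k-1}.\tag{4}
$$

The definition of $W_t$ says that $tU_tZ=U_tY+W_tU_t$. Since $W_t$ is divergence-free, integration by parts gives

$$
t\,\langle f,U_tPh\rangle=\langle f,U_tYQh\rangle-\langle\overline{W_t}f,U_tQh\rangle .\tag{5}
$$

For $t\ge0$, the field $\overline{W_t}$ is a combination of $V_1,\dots,V_r$ with bounded coefficients.

(a) The case $k=0$ is Cauchy–Schwarz. The induction step follows from (4) and (5).

(b) Put $u=Ph$. The function $|\langle u,U_tu\rangle|$ is bounded and even in $t$. By (a) it has a finite integral $C$. For every compactly supported continuous function $b$ of time,

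$$
\Big\|\int b(t)U_tu\,dt\Big\|_0^2\le\iint|b(t)|\,|b(t')|\,|\langle u,U_{t-t'}u\rangle|\,dt\,dt'\le C\int|b|^2dt .
$$

The dual inequality is (b).

(c) Square (5), integrate over $t\ge 0$, and apply (b) to $YQ$ and to $Q$. ∎

**Proposition 6.** *Let $Z_+$ be a forward and $Z_-$ a backward shear vector. Suppose there is a point $x$ at which*

- *for a map, $Z_+(x)\neq0$ and $Z_-(x)\ne0$;*
- *for a flow, $X(x)\wedge Z_+(x)\neq0$ and $X(x)\wedge Z_-(x)\ne0$.*

*Then $\dim\mathcal I=\infty$.*

*Proof.* **The distributions.** Put $P=Z_-^{3r}Z_+^{3r^2}$ and $m=3r+3r^2$. Clearly $P\in Z_-^{3r}\mathcal U_{m-3r}$. Applying (3) with $Z=Z_+$ once for each of the $3r$ factors $Z_-$ shows that also $P\in Z_+^{3r}\mathcal U_{m-3r}$. So Lemma 5 applies to $P$ in both directions of time.

Let $E=P\,C_c^\infty(M)$. For $u\in E$, the family $(U_tu)$ satisfies (2). By Lemma 2,

$$
\Lambda_u(f)=\int\langle f,U_tu\rangle\,dt
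$$

satisfies (1). Translating $t$ shows that it is invariant, so $\Lambda_u\in\mathcal I$. Replacing $t$ by $-t$ shows that $B(u',u)=\Lambda_u(u')$ is a Hermitian form on $E$. It suffices to prove that $B$ has infinite rank.

**Oscillating functions.** On a small neighbourhood $\Omega$ of $x$, choose a smooth real function $\varphi$ such that $Z_\pm\varphi$ vanish nowhere and, for a flow, $X\varphi=0$. For a map, a generic linear function of local coordinates will do. For a flow, take coordinates with $X=\partial/\partial x_1$ and a generic linear function of $x_2,\dots,x_d$.

Fix a nonzero $a\in C_c^\infty(\Omega)$ with $a\ge0$. For $n\ge1$ put

$$
h_n=\frac{a\,e^{in\varphi}}{(in)^m\,(Z_-\varphi)^{3r}(Z_+\varphi)^{3r^2}},\qquad u_n=Ph_n .
$$

The Leibniz rule gives

$$
\|h_n\|_j=O(n^{j-m}),\qquad \|u_n\|_j=O(n^j),\qquad \|u_n-ae^{in\varphi}\|_0=O(1/n).
$$

By Lemma 5(a) with $k=0$ and $k=2$,

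$$
|\langle f,U_tu_n\rangle|\le\frac{C}{1+t^2}\sum_{j=0}^2n^{-j}\|f\|_j .\tag{6}
$$

The sum is bounded in $n$ both for fixed $f$ and for $f=u_n$. We may therefore use dominated convergence in $t$ in both cases.

For fixed $f$ and $t$, we have $\langle f,U_tu_n\rangle=\langle P^*U_{-t}f,h_n\rangle\to0$. Hence $B(u,u_n)\to0$ for every $u\in E$. If $B$ had finite rank, $u_n$ would tend to $0$ in the finite-dimensional space $E/\ker B$. This would force

$$B(u_n,u_n)\to0.\tag{7}$$

On the other hand, for fixed $t$,

$$
\langle u_n,U_tu_n\rangle=\int a\,(a\circ T_t)\,e^{in(\varphi-\varphi\circ T_t)}\,d\mu+O(1/n).
$$

The Cesàro means of this sequence converge to

$$
c(t)=\int_{\{\varphi-\varphi\circ T_t\,\in\,2\pi\mathbb Z\}}a\,(a\circ T_t)\,d\mu\ \ge\ 0 .
$$

We have $c(0)>0$. For a flow, $c(t)>0$ for all small $t$, since then $\varphi\circ T_t=\varphi$ on the support of $a$. By (6), the Cesàro means of $B(u_n,u_n)$ converge to $\int c(t)\,dt>0$. So (7) fails, and $B$ has infinite rank. ∎

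**Proof of the dichotomy in Theorem 1 for maps.** If $(A_t)$ is bounded, use Lemma 3. Otherwise Lemma 4 gives $Z_+$ and $Z_-$. By analyticity each is nonzero on a dense open set, so Proposition 6 applies. ∎

## 4. Flows that come from $\mathfrak{sl}_2$

**Proposition 7.** *Let $T$ be a flow with generator $X\ne0$. Suppose there are $H,Y\in\mathfrak g$ with*
$$[H,X]=2X,\qquad [H,Y]=-2Y,\qquad [X,Y]=H.$$
*Then $\dim\mathcal I=\infty$.*

*Proof.* Let $\mathfrak s$ be the span of $X,H,Y$, and let $S$ be the corresponding connected Lie subgroup of $G$. Let $\mathcal H^\infty\supset C_c^\infty(M)$ be the space of smooth vectors for the action of $S$ on $L^2(M)$. Put

$$
\Theta=\tfrac12(X-Y),\qquad L_0=-i\Theta,\qquad L_\pm=\tfrac12\big(i(X+Y)\pm H\big).
$$

On $\mathcal H^\infty$ the operator $L_0$ is symmetric, $L_+$ and $L_-$ are formal adjoints, and

$$
[L_0,L_\pm]=\pm L_\pm,\qquad[L_-,L_+]=2L_0,\qquad-2iX=2L_0-L_+-L_- .
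$$

**The space $\mathcal H_0=\{v\in\mathcal H^\infty:L_0v=0\}$ is infinite-dimensional.** In every finite-dimensional representation of $\mathfrak s_{\mathbb C}$, the element $2L_0$ is diagonalizable with integer eigenvalues. So the group $e^{t\operatorname{ad}\Theta}$ is bounded on $\mathfrak g$.

The flow of $\Theta$ is not smoothly conjugate to a linear flow on a torus. If it were, $M$ would be compact and would carry a closed $1$-form $\omega$ with $\omega(\Theta)=1$. But $\Theta=\frac14[H,X+Y]$, and for divergence-free fields $V,W$,

$$
\int\omega([V,W])\,d\mu=\int\big(V\omega(W)-W\omega(V)\big)\,d\mu=0 .
$$

By Lemma 3, the space of $\Theta$-invariant $L^2$ functions is therefore infinite-dimensional. Each such function $f$ is a limit of vectors $\int_{\mathfrak s}\rho(V)\,f\circ\exp V\,dV\in\mathcal H_0$. Here $\rho$ runs through a smooth approximate identity on $\mathfrak s$ that is invariant under the rotations $e^{t\operatorname{ad}\Theta}$. This proves the claim.

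**A ladder.** The Casimir operator is

$$
\Delta=L_-L_+-L_0(L_0+1)=L_+L_--L_0(L_0-1).
$$

By (S) its closure is self-adjoint, and it commutes with $S$. Hence bounded Borel functions of $\Delta$ preserve $\mathcal H^\infty$ and commute there with $L_0$ and $L_\pm$. So do Borel functions of polynomial growth, being products of bounded functions and polynomials. Put $s=\frac12+\sqrt{\frac14-\Delta}$, with the principal square root. Then $\Delta=s(1-s)$ and $\operatorname{Re}s\ge\frac12$.

Given $v\in\mathcal H_0$, define

$$
v_0=v,\qquad v_{\pm(n+1)}=\pm(n+s)^{-1}L_\pm v_{\pm n}\quad(n\ge0).
$$

Then $L_0v_k=kv_k$, so the $v_k$ are orthogonal. On smooth vectors with $L_0$-eigenvalue $\pm n$ we have

$$L_\mp L_\pm=\Delta+n(n+1)=(n+s)(n+1-s).$$

This identity has two consequences. First, together with the definition it gives

$$
L_\pm v_k=(k\pm s)\,v_{k\pm1}\qquad(k\in\mathbb Z).\tag{8}
$$

Second, since $|n+1-s|\le|n+s|$ when $\operatorname{Re}s\ge\frac12$, it gives

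$$
\|v_{\pm(n+1)}\|_0^2=\big\langle(n+1-s)v_{\pm n},\,(n+s)^{-1}v_{\pm n}\big\rangle\le\|v_{\pm n}\|_0^2 .
$$

**The distributions.** The family $(v_k)$ is orthogonal and bounded, and $k\langle f,v_k\rangle=\langle L_0f,v_k\rangle$. Bessel's inequality gives (2). By Lemma 2,

$$\Lambda_v(f)=\sum_{k\in\mathbb Z}\langle f,v_k\rangle$$

converges absolutely and satisfies (1). Shifting indices in the series for $\Lambda_v(L_\pm f)$ and using (8), we get

$$
\Lambda_v(-2iXf)=\sum_k\langle f,\ 2kv_k-L_-v_{k+1}-L_+v_{k-1}\rangle=0 .
$$

So $\Lambda_v\in\mathcal I$. Finally,
$$\frac1{2\pi}\int_0^{2\pi}\Lambda_v(f\circ\exp t\Theta)\,dt=\langle f,v\rangle .$$
Thus the conjugate-linear map $v\mapsto\Lambda_v$ from $\mathcal H_0$ to $\mathcal I$ is injective. ∎

## 5. The dichotomy for flows

Let $T$ be a flow with $\dim\mathcal I<\infty$, so that $\dim F<\infty$. By Lemma 3 we may assume that $(A_t)$ is unbounded. Then $N=\operatorname{ad}X\colon\mathfrak g\to\mathfrak g$ is nonzero.

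We first show that if $Z\in\mathfrak g_{\mathbb C}$ and $X\wedge Z\equiv0$ on $M$, then $Z\in\mathbb CX$. On the invariant open set $\{X\ne0\}$, write $Z=\psi X$. Then $X\psi=\operatorname{div}Z=0$, so $\psi$ is locally constant by (F). By analyticity, $Z\in\mathbb CX$.

It follows, again by analyticity, that if $Z\notin\mathbb CX$ then $X\wedge Z\ne0$ on a dense open set. By Proposition 6, all shear vectors for one of the two directions of time must lie in $\mathbb CX$. By Lemma 4 such vectors exist, and so $N$ is nilpotent.

A nonzero $Z=NY$ with $NZ=0$ is a shear vector in both directions, because $A_t(tZ-Y)=-Y$. Such a $Z$ exists, since $N$ is nilpotent and nonzero. Therefore

$$
\ker N\cap\operatorname{im}N=\mathbb RX .\tag{9}
$$

**Case 1: $N^2\ne0$.** The last nonzero power of $N$ has image $\mathbb RX$, by (9). So there is $Y_0$ with $N^2Y_0=-2X$. Put $H=[X,Y_0]$, so that $[H,X]=2X$. We correct $Y_0$ as in Morozov's lemma.

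For $V\in\ker N$ we have $[H,V]=N[Y_0,V]$ and $N[H,V]=0$. By (9), $\operatorname{ad}H$ maps $\ker N$ into $\mathbb RX$. Its eigenvalues on $\ker N$ therefore lie in $\{0,2\}$, and $\operatorname{ad}H+2$ is invertible there. Moreover,
$$N\big([H,Y_0]+2Y_0\big)=-2H+2H=0.$$
So some $V\in\ker N$ satisfies $(\operatorname{ad}H+2)V=(\operatorname{ad}H+2)Y_0$. Then $Y=Y_0-V$ satisfies $[X,Y]=H$ and $[H,Y]=-2Y$. Proposition 7 now contradicts $\dim\mathcal I<\infty$.

**Case 2: $N^2=0$.** By (9), $[X,\mathfrak g]=\mathbb RX$. Hence there is a nontrivial continuous homomorphism $\chi\colon G\to\mathbb R_{>0}$ with

$$
g\,T_t\,g^{-1}=T_{\chi(g)t}.\tag{10}
$$

In particular $F$ is $G$-invariant. Convolution on $G$ shows that smooth functions are dense in $F$. By (F) they are constant, so the flow is ergodic and some forward orbit is dense. By (10) and the transitivity of $G$, every forward orbit is dense.

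This forces $M$ to be compact, by an argument of Gottschalk. Let $\Omega$ be a nonempty relatively compact open set. The sets $T_{-t}\Omega$ with $t\ge1$ cover $M$, so those with $1\le t\le\tau$ cover $\overline\Omega$ for some $\tau$. A forward orbit starting in $\Omega$ thus stays in the compact set $T_{[0,\tau]}\overline\Omega$. That orbit is dense, so $M$ is compact.

Fix $x\in M$. The set of $g\in G$ for which $gx$ lies on the orbit of $x$ is dense in $G$, and $\{\chi\ne1\}$ is open and dense. If $gx=T_bx$ and $\chi(g)\ne1$, then (10) shows that $g$ fixes the point $T_tx$ with $t=b/(1-\chi(g))$. So a dense set of elements of $G$ have a fixed point in $M$. By compactness, every element does.

In particular $T_1$ has a fixed point. Its orbit is compact and dense, so it is all of $M$. Thus $T$ is a minimal linear flow on a circle. This completes the proof of the dichotomy. ∎

## 6. The order

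It remains to pass from (1) to Sobolev and Hölder norms, which is routine interpolation. Give $\mathfrak g$ an inner product and $M$ the quotient metric, as in Lemma 3. For $0<\sigma<1$, the $C^\sigma$ norm refers to this metric, and the $W^\sigma$ norm interpolates between $\|\cdot\|_0$ and $\|\cdot\|_1$. On compact sets these are equivalent to the usual norms.

Fix $\frac12<\sigma<1$. For $f\in C_c^\infty(M)$ put

$$
[f]=\|f\|_0+\sup_{V\in\mathfrak g,\ 0<|V|\le1}|V|^{-\sigma}\,\|f\circ\exp V-f\|_0 .
$$

Since $\mu$ is finite, $[f]\le C\|f\|_{C^\sigma}$. The quantity $\|f\circ\exp V-f\|_0$ is bounded both by $2\|f\|_0$ and by $C|V|\,\|f\|_1$. Interpolating gives $[f]\le C\|f\|_{W^\sigma}$.

For $j\ge0$, let $\rho_j$ be a smooth probability density for right Haar measure on $G$, supported in $\exp\{|V|\le2^{-j}\}$, whose first derivatives have $L^1$ norm $O(2^j)$. Put $f_j(x)=\int_G\rho_j(g)f(gx)\,dg$. Then $f_j\to f$ in $C_c^\infty(M)$, and

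$$
\|f_j-f\|_0\le2^{-j\sigma}[f],\qquad\|f_j\|_1\le C\,2^{j(1-\sigma)}[f].
$$

For the second bound, move the derivative onto $\rho_j$. The resulting kernel has integral zero, so $f(gx)$ may be replaced by $f(gx)-f(x)$. If $\Lambda$ satisfies (1), then

$$
|\Lambda(f)|\le|\Lambda(f_0)|+\sum_{j\ge0}|\Lambda(f_{j+1}-f_j)|\le C\,[f]\sum_{j\ge0}2^{j(1/2-\sigma)}\le C'[f].
$$

So both orders are at most $1/2$, and Theorem 1 is proved. ∎

**Remark (sharpness).** The exponent $1/2$ cannot be lowered, and continuity in the $C^{1/2}$ norm itself cannot be required. Consider the affine map $T(x,y)=(x+\sqrt2,\ y+2x+\sqrt2)$ of $\mathbb T^2$. Let $e$ be a nontrivial character and put $e_n=\frac1n\sum_{j=1}^ne\circ T^j$.

The Hardy–Littlewood bound [HL] states that $\sup_\beta|\sum_{j=1}^{n}\exp 2\pi i(\theta j^2+\beta j)|=O(\sqrt n)$ for a quadratic irrational $\theta$. It gives $\sup|e_n|=O(n^{-1/2})$; when $e$ depends only on $x$, this follows instead by summing a geometric series. Since $e_n$ is a trigonometric polynomial of degree $O(n)$, Bernstein's inequality gives $\|e_n\|_{C^1}=O(n^{1/2})$.

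Hence the sums $\sum_{l=1}^k e_{2^l}$ are bounded in $C^{1/2}$, uniformly in $k$. An invariant distribution $\Lambda$ takes the value $k\Lambda(e)$ on such a sum. So the only invariant distributions continuous in the $C^{1/2}$ norm are the multiples of Lebesgue measure. The same holds for the suspension of $T$, a Heisenberg nilflow, whose invariant distributions are locally the products of $T$-invariant ones with $dt$.
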